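# Sharp thresholds for the axiomatic power of Kolmogorov complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren showed that Peano arithmetic with the axioms $C(r_n)\ge n$, where $r_n$ is the first incompressible string of length $n$, proves every true $\Pi_1$ sentence. We determine exactly how far these axioms can be weakened. For computable $d$, the axioms $C(r_n)\ge n-d(n)$ suffice if and only if $\sum 2^{-d(n)}=\infty$. If the series converges, no other choice of incompressible strings suffices either. For randomly chosen incompressible strings there is a different threshold, $d(n)=\log n\pm O(1)$. We also answer both open questions of their paper.

## 1. Introduction

Let $C$ be plain Kolmogorov complexity, and let $\log=\log_2$. As in [1], the decompressor $D$ defining $C$ is *provably optimal*: for every algorithm $D'$ there is $\kappa$ with $\mathsf{PA}\vdash\forall x\,(C(x)\le C_{D'}(x)+\kappa)$. Nothing else is assumed about $D$.

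Fix an integer $c\ge0$; the main case is $c=0$. The *incompressible* strings of length $n$ form the set
$$R_n=\{x\in\{0,1\}^n: C(x)\ge n-c\}.$$
A *selection* is a sequence $\mathbf x=(x_n)_{n\ge1}$ with $x_n\in R_n$. Let $r_n$ be the lexicographically first element of $R_n$, and put $\mathbf r=(r_n)$. For $d:\mathbb N\to\mathbb N$ define
$$T_d(\mathbf x)=\mathsf{PA}+\{\,C(x_n)\ge n-c-d(n)\ :\ n\ge1\,\},$$
where the strings and bounds are written as numerals. A theory is *$\Pi_1$-complete* if it proves all true $\Pi_1$ sentences.

Following [1, §3.2], fix an optimal universal $\Pi_1$ formula $U(p)$. The *complexity* of a $\Pi_1$ sentence $\psi$ is the least $|p|$ with $\mathsf{PA}\vdash\psi\leftrightarrow U(p)$. By optimality, for each $\Pi_1$ formula $W$ the sentence $W(v)$ has complexity at most $|v|+O(1)$. Let $\mathrm{Tr}_k$ be the set of true $\Pi_1$ sentences of complexity at most $k$.

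### Previous results

The following are proved in [1].

* The single axiom $C(r_n)\ge n-c$ proves $\mathrm{Tr}_{n-O(1)}$. Hence $T_0(\mathbf r)$ is $\Pi_1$-complete (Theorem 7 and the remark after it, strengthening Theorem 5).
* Other choices of strings can fail, even if one uses a constant fraction of the strings of each length (Theorem 10).
* For every selection there is a constant $\kappa$ such that the axioms $C(x_n)\ge n-\kappa\log n$ are not $\Pi_1$-complete (Theorem 11).

The lemma behind the last result was found independently by Higuchi, Hudelson, Simpson and Yokoyama [2]. They also give a summability condition under which complexity bounds on the prefixes of one sequence persist relative to some PA degree.

Two questions are left open in [1].

* **Question 1.** Which true $\Pi_1$ sentences of complexity $n$ prove $\mathrm{Tr}_{n-O(1)}$?
* **Question 2.** Can infinitely many true axioms $C(X{\upharpoonright}n)\ge n-O(1)$, about the prefixes of a single sequence $X$, be $\Pi_1$-complete?

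The analogue of Question 2 for prefix complexity is settled in [1, §4.3], by a method that fails for $C$; see also [3, Chapter 5]. I know of no later improvement of these results and no earlier answer to either question. Recent work on random strings, such as [4, 5], concerns proof length and oracle running time, which are not treated here.

### New results

**Theorem 1 (the exact threshold).** *Let $d$ be computable.*

*(a) If $\sum_n2^{-d(n)}=\infty$, then $T_d(\mathbf r)$ is $\Pi_1$-complete.*

*(b) If $\sum_n2^{-d(n)}<\infty$, there is a single true $\Pi_1$ sentence that is unprovable in $T_d(\mathbf x)$ for every selection $\mathbf x$. Moreover, for every sentence $\varphi$ unprovable in $\mathsf{PA}$ there is $N$ such that, for every selection, $\mathsf{PA}$ with the axioms for $n\ge N$ does not prove $\varphi$.*

So one can give up $\log n+\log\log n$ bits in every axiom, but not $\log n+2\log\log n$ bits. Part (a) strengthens the completeness theorem of [1], which is the case $d=0$. Part (b) sharpens its Theorem 11. The last assertion is a worst-case counterpart of the probabilistic conservation theorem [1, Theorem 3].

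The next theorem shows that specially chosen strings are not needed.

**Theorem 2 (the threshold for random strings).** *Choose the $x_n\in R_n$ independently and uniformly. There is a constant $A$ such that, for every $d:\mathbb N\to\mathbb N$:*

*(a) if $d(n)\le\log n-A$ for all large $n$, then almost surely $T_d(\mathbf x)$ is $\Pi_1$-complete;*

*(b) if $d(n)\ge\log n+A$ for all large $n$, then almost surely it is not.*

This does not conflict with the conservation theorem, since $R_n$ cannot be sampled effectively.

The answer to Question 2 is yes, and every possible candidate $X$ works.

**Theorem 3 (prefixes).** *If $X\in2^\omega$ has infinitely many incompressible prefixes, then $\mathsf{PA}$ with all true axioms of the form $C(X{\upharpoonright}n)\ge n-c$ is $\Pi_1$-complete. For every $c\ge0$, the set of such $X$ has positive measure. A sequence gives a $\Pi_1$-complete theory for some $c$ if and only if it is 2-random.*

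The last theorem answers Question 1.

**Theorem 4 (sentences of maximal strength).** *There is a constant $\kappa$ such that (a) and (b) hold for all $n,i,j\ge0$ and all true $\Pi_1$ sentences $\psi$ of complexity at most $n$.*

*(a) If $\mathsf{PA}+\psi\vdash\mathrm{Tr}_{n-i}$, then $\mathsf{PA}+\psi$ proves $C(x)\ge n-i-\kappa$ for at least half of all $x\in\{0,1\}^n$.*

*(b) If $\mathsf{PA}+\psi$ proves $C(x)\ge n-i$ for at least $2^{n-j}$ strings $x\in\{0,1\}^n$, then $\mathsf{PA}+\psi\vdash\mathrm{Tr}_{n-i-j-\kappa\lceil\log(i+j+2)\rceil}$.*

*(c) A selection $\mathbf x$ satisfies $\mathsf{PA}+(C(x_n)\ge n-c)\vdash\mathrm{Tr}_{n-O(1)}$ for all $n$ if and only if some computably enumerable set $E$ contains every $x_n$ and has $\sup_n|E\cap R_n|<\infty$.*

Thus a true $\Pi_1$ sentence of complexity $n$ proves $\mathrm{Tr}_{n-O(1)}$ exactly when it proves $C(x)\ge n-O(1)$ for a constant fraction of the $n$-bit strings. For incompressibility axioms, part (c) gives a criterion that does not mention provability.

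## 2. Preliminaries

Let $C^t(x)$ be the least length of a program on which $D$ outputs $x$ within $t$ steps, or $\infty$ if there is none. Put
$$R_n^t=\{x\in\{0,1\}^n:C^t(x)\ge n-c\}.$$
These sets decrease to $R_n$ as $t$ grows.

Write $\Pi_1$ sentences as $\forall t\,u(t)$ with $u$ bounded. A *counterexample* is a $t$ with $\neg u(t)$. To show that some axioms prove $\varphi$, we show that they fail in every model $M$ of $\mathsf{PA}+\neg\varphi$. As in [1], the least counterexample will serve as a time bound.

A model $M$ of $\mathsf{PA}$ has no new strings of standard length, and a computation that halts in $\mathbb N$ has the same result in $M$. For this reason $d$ need not be provably total. If $\varphi$ is true, every counterexample to it in $M$ is nonstandard. For nonstandard $t$ and standard $n$,
$$(R_n)^M\subseteq(R_n^t)^M\subseteq R_n.\tag{1}$$

**Lemma 5.** *Let an algorithm enumerate strings on input $(q,\ell)\in\mathbb N^2$. There is $\kappa$ such that $\mathsf{PA}$ proves: each of the first $2^\ell$ distinct strings enumerated on input $(q,\ell)$ has complexity at most $\ell+2\log(q+2)+\kappa$.*

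*Proof.* Describe the string by a self-delimiting code of $q$, followed by its position in the enumeration written with exactly $\ell$ bits. This description determines $\ell$. Now apply provable optimality. ∎

**Lemma 6.** *There is a rational $\delta>0$ such that $\mathsf{PA}\vdash\forall n\,(|R_n|\ge\delta2^n)$.*

*Proof.* Take $\kappa\ge0$ with $\mathsf{PA}\vdash\forall x\,(C(x)\le|x|+\kappa)$, and let $\delta=2^{-\kappa-1}$. Fewer than $2^n$ strings have complexity below $n$. So $|R_n|\ge1$, which suffices for $n\le\kappa$. For $n>\kappa$, those strings include all $\delta2^n$ strings of length $n-\kappa-1$. Hence at most $(1-\delta)2^n$ of them have length $n$. ∎

## 3. Divergent series

The following lemma is a containment statement for the firefighter game on trees; see [6] for results of this kind.

**Lemma 7.** *Let $P_1,\dots,P_h$ be partitions of a finite nonempty set, each refining the previous one. Let $B_1,\dots,B_h\in\mathbb N$ satisfy $\sum_iB_i/|P_i|\ge1$. Then the set can be covered by choosing at most $B_i$ cells from each $P_i$.*

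*Proof.* Use induction on $h$. If $B_1\ge|P_1|$, which is always so when $h=1$, take all of $P_1$.

Otherwise choose $B_1$ cells of $P_1$ uniformly at random and delete them. Let $P_i'$ be the nonempty set of surviving cells of $P_i$. Each cell survives with probability $q=1-B_1/|P_1|$. By convexity,
$$\mathbb E\sum_{i\ge2}\frac{B_i}{|P_i'|}\ \ge\ \frac1q\sum_{i\ge2}\frac{B_i}{|P_i|}\ \ge\ 1 .$$
Fix a choice for which the sum on the left is at least $1$, and apply the induction hypothesis. ∎

This finite argument is available in $\mathsf{PA}$.

**Proof of Theorem 1(a).** Put $k(n)=n-c-d(n)$, so that $\sum 2^{k(n)-n}=\infty$. Let $\varphi$ be a true $\Pi_1$ sentence. For a parameter $g$ let
$$J=\{n: k(n)\ge g\text{ and }k(m)\ne k(n)\text{ for all }m<n\}.$$
The $n$ with $k(n)<g$ contribute a finite amount to the series. The $n$ sharing any one value of $k$ contribute at most twice as much as the first of them. Hence $\sum_{n\in J}2^{k(n)-n}=\infty$. From $g$ we can therefore compute a finite set $I\subseteq J$ with
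$$\sum_{n\in I}\frac{2^{k(n)-g}}{2^n}\ge1.\tag{2}$$

Consider the following algorithm on input $(g,\ell)$.

1. Compute $I$, and search for the least counterexample $t$ to $\varphi$.
2. For $n\in I$ form a partition $P_n$ of $\{0,\dots,t\}$. Two times lie in the same cell if the same $D$-programs of length less than $n$ have halted by those times.
3. Find the first cover of $\{0,\dots,t\}$ that uses at most $2^{k(n)-g}$ cells from each $P_n$.
4. If $\ell=k(n)-g$ for some $n\in I$, then for each chosen cell of $P_n$ output the first element of $R_n^s$, where $s$ is any time in that cell.

We have $|P_n|\le2^n$, and the partitions become finer as $n$ grows. So the cover in step 3 exists by (2) and Lemma 7, and it does not depend on $\ell$. In step 4 the number $n$ is unique, and $R_n^s$ depends only on the cell.

At most $2^\ell$ strings are output. By Lemma 5 they provably have complexity at most $k(n)-g+O(\log g)$. Fix $g$ so large that this is less than $k(n)$.

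Now let $M\models\mathsf{PA}+\neg\varphi$ and run the algorithm in $M$. It computes the true set $I$ and finds a nonstandard $t$. Take a standard $s$ with $R_n^s=R_n$ for all $n\in I$. Since $s<t$, the time $s$ lies in a chosen cell of some $P_n$. Then $r_n$ is output on input $(g,k(n)-g)$, so $M\models C(r_n)<k(n)$. Thus $M$ is not a model of $T_d(\mathbf r)$. ∎

## 4. A packing lemma, and convergent series

Let $d$ be computable and put $k(n)=n-c-d(n)$. For $M\models\mathsf{PA}$ let
$$H(M)=\{x\text{ standard and nonempty}: M\models C(x)<k(|x|)\}.$$
This set contains at most $2^{n-d(n)}$ strings of length $n$. The set $H(\mathbb N)$ is computably enumerable and contains no incompressible string.

A *test* is a finitely supported function $w$ from nonempty strings to nonnegative rationals. Write $w(H)=\sum_{x\in H}w(x)$. Say that $w$ *forces* $\varphi$ if
$$w(H(M))\ge1\quad\text{for every }M\models\mathsf{PA}+\neg\varphi .$$
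The inequality is a finite Boolean combination of sentences $C(x)<k(|x|)$. So by the completeness theorem, forcing is a computably enumerable relation. If the axioms $C(x)\ge k(|x|)$ for $x$ in a finite set $F$ prove $\varphi$, then the indicator of $F$ forces $\varphi$.

Fix a computable sequence of positive rationals $\lambda_n$. Give each string $x$ of length $n$ the *capacity* $\tau(x)=\lambda_n2^{-n}$.

**Lemma 8.** *There is an algorithm with the following behaviour. Its input is a decision procedure for a set $\mathcal W$ of tests, a number $N\ge1$, and a rational $\varepsilon$ with $\sum_{n\ge N}\lambda_n2^{-d(n)}\le\varepsilon$. It enumerates tests $w_i\in\mathcal W$ with rational weights $y_i\ge0$, and a set $S$ of strings of length at least $N$, such that:*

1. *$\sum_iy_i\le2\varepsilon$;*
2. *$\sum_iy_iw_i(x)\ge\tau(x)$ for every $x\in S$;*
3. *for some true $\Pi_1$ sentence $\varphi$, every $w\in\mathcal W$ that forces $\varphi$ and is supported on incompressible strings has an element of $S$ in its support.*

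*If all tests in $\mathcal W$ are supported on strings of length at least $N$, one may instead prescribe $\varphi$ in item 3 to be any sentence unprovable in $\mathsf{PA}$, given as a further input.*

The proof combines the primal–dual method for covering problems [7] with self-reference.

*Proof.* Call a string *long* if its length is at least $N$, and *short* otherwise. For every $M$, the long strings of $H(M)$ have total capacity at most $\varepsilon$. Put $\eta=\varepsilon2^{-N}$.

The algorithm works in phases $j=1,2,\dots$ and marks finitely many strings between phases. By the recursion theorem it may use the $\Pi_1$ sentences
$$\varphi_j:\quad\text{“on this input, the algorithm never announces that phase }j\text{ is full.”}$$

In phase $j$, enumerate all $w\in\mathcal W$ that force $\varphi_j$ and have no marked string in their support. Give each in turn the largest weight $y\ge0$ compatible with these constraints, where the sums run over the current phase only:
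$$\sum_iy_i\le\eta,\qquad \sum_iy_iw_i(x)\le\tau(x)\quad\text{for all long }x.$$
Whenever the constraint for $x$ becomes an equality, put $x$ into $S$. This ensures item 2.

If the total weight reaches $\eta$, announce that the phase is full. Then $\mathbb N\models\neg\varphi_j$, so each of the finitely many tests of this phase has $w_i(H(\mathbb N))\ge1$. Enumerate $H(\mathbb N)$ until a finite subset $G$ of it appears that lies in the union of their supports and has $w_i(G)\ge1$ for all of them. Mark the elements of $G$ and start the next phase.

The sets $G$ from different phases are disjoint. So fewer than $2^N$ of them contain a short string. If $G$ contains only long strings, then
$$\eta=\sum_iy_i\le\sum_iy_iw_i(G)\le\sum_{x\in G}\tau(x),$$
and this can happen at most $\varepsilon/\eta=2^N$ times. Hence at most $2^{N+1}$ phases are ever started, which gives item 1.

The last phase $j$ never becomes full, so $\varphi=\varphi_j$ is true. Let $w$ be as in item 3. Its support avoids $H(\mathbb N)$ and therefore contains no marked string. So $w$ is processed in the last phase. The total weight stays below $\eta$, so the weight of $w$ is limited by the constraint for some $x$ in its support. This $x$ belongs to $S$.

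For the final assertion, run a single phase with the prescribed $\varphi$ and with $\eta=2\varepsilon$. Taking any $M\models\mathsf{PA}+\neg\varphi$, we get $\sum y_i\le\sum y_iw_i(H(M))\le\varepsilon$. So the phase never becomes full, and the same reasoning applies. ∎

Write $S_n=S\cap\{0,1\}^n$.

**Proof of Theorem 1(b).** Take $\lambda_n=1$. Let $\mathcal W$ consist of the indicators of finite sets with at most one string of each length. For a parameter $a$, put $\varepsilon=2^{-a-1}$.

Let $s_n=\sum_{1\le m<n}2^{-d(m)}$. The nondecreasing sequence $\lfloor s_n/\varepsilon\rfloor$ is eventually constant. Let $N$ be the first index at which it takes its final value. Then $\sum_{n\ge N}2^{-d(n)}\le\varepsilon$. The number $N$ need not be computable from $a$ alone. It is computable from $a$ and any $n\ge N$, as the least $m$ with $\lfloor s_m/\varepsilon\rfloor=\lfloor s_n/\varepsilon\rfloor$.

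Apply Lemma 8. Summing item 2 over $S_n$ gives
$$2^{-n}|S_n|\le\sum_iy_i\le2^{-a}.$$
If $S_n$ is nonempty, then $n\ge\max(N,a)$, and $S_n$ can be enumerated from $(a,n-a)$. By Lemma 5 its elements have complexity at most $n-a+O(\log a)$. Fix $a$ so large that this is less than $n-c$. Then $S$ contains no incompressible string.

Let $\varphi$ be the sentence in item 3. If $T_d(\mathbf x)\vdash\varphi$, then the indicator of a finite subset of $\{x_n:n\ge1\}$ forces $\varphi$. So some $x_n$ lies in $S$, a contradiction.

For the second assertion, restrict $\mathcal W$ to sets of strings of length at least $N$, and use the version of Lemma 8 with prescribed $\varphi$. The argument is unchanged, except that $a$ now depends on $\varphi$. ∎

## 5. Random incompressible strings

Let $\nu_n$ be the uniform distribution on $R_n$, and let $\delta$ be as in Lemma 6. We show that each half of Theorem 2 holds for all sufficiently large integers $A$. The first and second moment arguments are modelled on those for Dvoretzky's random covering problem; see [8].

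**Proof of Theorem 2(a).** Fix an integer $B$ with $\delta2^B\ge3$, and put $b(n)=\lfloor\log n\rfloor-B$. Let $N_j=2^{2^j}$ and $I_j=[N_j,N_j^2)$. We consider only $j$ so large that $b(n)\ge0$ and $d(n)\le\log n-A$ on $I_j$. Fix a computable list $(\varphi_j)$ in which every $\Pi_1$ sentence occurs infinitely often.

There are $N_j^2$ strings $z$ of length $2^{j+1}$. For such a $z$ and $n\in I_j$, let $Q_n(z)$ be the set of $n$-bit strings beginning with $z{\upharpoonright}b(n)$. Put
$$h_j=\delta\sum_{n\in I_j}2^{-b(n)}\ \ge\ 3\sum_{n\in I_j}\frac1n\ \ge\ 3\ln N_j.$$
Call $z$ *$t$-heavy* if
$$\sum_{n\in I_j}2^{-n}|Q_n(z)\cap R_n^t|\ge h_j,$$
and *heavy* if this holds with $R_n$ in place of $R_n^t$. By Lemma 6 the average of the left side over $z$ is at least $h_j$. So $\mathsf{PA}$ proves that a $t$-heavy string exists for every $t$.

The map $n\mapsto n-b(n)$ is at most two-to-one. Define a decompressor whose input is one bit followed by a string $y$. From the bit and $|y|$ it finds $n$ with $n-b(n)=|y|$, and then $j$ with $n\in I_j$. It searches for the least counterexample $t$ to $\varphi_j$, takes the first $t$-heavy $z$, and outputs $(z{\upharpoonright}b(n))\,y$.

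Provable optimality gives one constant $\kappa$, independent of $j$ and $d$, with the following property. In every $M\models\mathsf{PA}+\neg\varphi_j$, the string $z$ found by the decompressor satisfies
$$M\models C(x)\le n-b(n)+\kappa\qquad\text{for all }n\in I_j,\ x\in Q_n(z).$$
For $A\ge B+\kappa+c+2$, this bound is less than $n-c-d(n)$.

Suppose $\varphi_j$ is true. Then $t$ is nonstandard, and $z$ is heavy by (1). So $T_d(\mathbf x)\vdash\varphi_j$ provided that, for every heavy $z$, some $n\in I_j$ has $x_n\in Q_n(z)$. Since $\nu_n(Q_n(z))\ge2^{-n}|Q_n(z)\cap R_n|$, this condition fails with probability at most
$$N_j^2e^{-h_j}\le1/N_j.$$
Every true $\Pi_1$ sentence is $\varphi_j$ for arbitrarily large $j$, so it is provable with probability $1$. There are only countably many such sentences. ∎

**Proof of Theorem 2(b).** Take $A$ with $2^{-A}\le\delta/32$. Decreasing $d$ strengthens the theory. So we may assume that, for some $n_0$, we have $d(n)=0$ for $n<n_0$ and $d(n)=\lceil\log n\rceil+A$ for $n\ge n_0$. Then every $M\models\mathsf{PA}$ satisfies
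$$\nu_n(H(M))\le\frac1{32n}\qquad(n\ge n_0).\tag{3}$$
For each large $a$ we find a true $\Pi_1$ sentence that $T_d(\mathbf x)$ proves with probability $O(2^{-a/2})$. Letting $a\to\infty$ then proves the theorem.

*Step 1: the sentence.* Put
$$\lambda_n=1/\lceil n^{1/4}\rceil,\qquad N=2^{4a},\qquad\theta(x)=\lambda_{\max(|x|,N)},$$
and let $\mathcal W=\{w:\sum_x\theta(x)w(x)\le1\}$. For large $a$ we may apply Lemma 8 with $\varepsilon=1$. We obtain a set $S$ and a true sentence $\varphi$. Items 1 and 2 give
$$\sum_{n\ge N}\lambda_n^2\,2^{-n}|S_n|=\sum_{x\in S}\theta(x)\tau(x)\le\sum_iy_i\sum_x\theta(x)w_i(x)\le2.$$
Let $L=\{n\ge N:|S_n|>2^{n-a}\}$. Since $\lambda_n^2\ge n^{-1/2}/4$, we have $\sum_{n\in L}n^{-1/2}\le8\cdot2^a$. Hence
$$\sum_{n\in L}n^{-7/8}\le8\cdot2^aN^{-3/8}=8\cdot2^{-a/2}.\tag{4}$$

The set $S$ is enumerable uniformly in $a$. So for large $a$, Lemma 5 shows that $S_n\cap R_n=\varnothing$ whenever $n\notin L$. By item 3, no test in $\mathcal W$ supported on $G=\bigcup_{n\notin L}R_n$ forces $\varphi$. Applied to the zero test, this shows that $\mathsf{PA}+\neg\varphi$ has a model.

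*Step 2: a distribution on models.* Fix $m\ge N$. Let $\mathcal H$ be the finite nonempty family of sets $H(M)\cap\{0,1\}^{\le m}$, for $M\models\mathsf{PA}+\neg\varphi$. We claim that some distribution $\pi$ on $\mathcal H$ satisfies
$$\pi(x\in H)\le\theta(x)\qquad\text{for all }x\in G\text{ with }|x|\le m.$$
Suppose not, and apply the minimax theorem to the rational matrix $\mathbf 1[x\in H]/\theta(x)$. It gives a rational distribution $q$ on these strings $x$ such that $\sum_{x\in H}q(x)/\theta(x)>1$ for all $H\in\mathcal H$. Then $w=q/\theta$ lies in $\mathcal W$, is supported on $G$, and forces $\varphi$. This contradicts Step 1.

For large $a$ we have $N>n_0$ and $2^{n_0}\lambda_N\le1/2$. So with $\pi$-probability at least $1/2$, the set $H$ avoids every $R_n$ with $n<n_0$. Condition $\pi$ on this event. Now
$$\pi(x\in H)\le2\theta(x)\qquad(x\in G,\ |x|\le m).\tag{5}$$

*Step 3: the second moment.* Define a function of the random selection by
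$$Z=\sum_H\pi(H)\prod_{n=n_0}^m\frac{\mathbf 1[x_n\notin H]}{1-\nu_n(H)}.$$
Then $\mathbb EZ=1$. If $Z>0$, some model of $\mathsf{PA}+\neg\varphi$ satisfies the axioms for all $n\le m$.

Let $H,H'$ be independent with law $\pi$. Put $u_n=\nu_n(H)$, $u_n'=\nu_n(H')$ and $v_n=\nu_n(H\cap H')$. Since $u_n,u_n'\le1/2$,
$$\mathbb EZ^2=\mathbb E\prod_{n=n_0}^m\frac{1-u_n-u_n'+v_n}{(1-u_n)(1-u_n')}\le\mathbb E\prod_{n=n_0}^m(1+4v_n).$$
By (3), $\prod_{n_0\le i<n}(1+4v_i)\le(en)^{1/8}\le2n^{1/8}$. Telescoping the product therefore gives
$$\mathbb EZ^2\le1+8\sum_{n=n_0}^mn^{1/8}\,\mathbb Ev_n.$$
For $n\in L$ we use $v_n\le1/(32n)$. For $n\notin L$, (3) and (5) give
$$\mathbb Ev_n=\sum_{x\in R_n}\nu_n(x)\,\pi(x\in H)^2\le\frac{2\max(n,N)^{-1/4}}{32n}.$$
Together with (4), this yields
$$\mathbb EZ^2-1\le\sum_{n\ge1}n^{-7/8}\max(n,N)^{-1/4}+\sum_{n\in L}n^{-7/8}=O(2^{-a/2}),$$
uniformly in $m$. By Cauchy–Schwarz, $\Pr[Z>0]\ge1/\mathbb EZ^2\ge1-O(2^{-a/2})$. A proof uses only finitely many axioms, so letting $m\to\infty$ gives $\Pr[T_d(\mathbf x)\vdash\varphi]=O(2^{-a/2})$. ∎

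## 6. Prefixes of one sequence

We use the following theorem of Miller [9] and Nies, Stephan and Terwijn [10].

> A sequence $X$ is 2-random, that is, Martin-Löf random relative to $\emptyset'$, if and only if for some $c$ there are infinitely many $n$ with $C(X{\upharpoonright}n)\ge n-c$.

Let $b\ge1$. If a string $u$ has an incompressible extension by exactly $b$ bits, call the lexicographically first such extension the *$b$-leader* of $u$.

**Lemma 9.** *For every true $\Pi_1$ sentence $\varphi$ there is $b$ such that $\mathsf{PA}+(C(x)\ge|x|-c)\vdash\varphi$ for every $b$-leader $x$.*

*Proof.* On input $(b,\ell)$, search for the least counterexample $t$ to $\varphi$. Then, for each $u\in\{0,1\}^\ell$, output the first extension of $u$ in $R_{\ell+b}^t$, if there is one. By Lemma 5 the outputs provably have complexity at most $\ell+O(\log b)$. Fix $b$ so large that this is less than $\ell+b-c$.

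Let $x$ be the $b$-leader of $u$, and put $n=|x|$. Suppose $M\models\mathsf{PA}+\neg\varphi+(C(x)\ge n-c)$. By (1), the set $(R_n^t)^M$ contains $x$ and no earlier extension of $u$. So in $M$ the algorithm outputs $x$ on input $(b,|u|)$. Then $M\models C(x)<n-c$, a contradiction. ∎

**Proof of Theorem 3.** Let $X$ have infinitely many incompressible prefixes. Then $X$ is 2-random. By Lemma 9 it suffices to show that, for every $b$, some prefix of $X$ is a $b$-leader.

Choose a residue class modulo $b$ that contains the lengths of infinitely many incompressible prefixes of $X$. Call $u$ *promising* if $|u|$ lies in this class and $u$ has a $b$-leader. Then $X$ has infinitely many promising prefixes.

Let $V_j$ be the set of sequences $Y$ that have at least $j$ promising prefixes and extend the leader of none of the first $j$. With oracle $\emptyset'$ we can recognize promising strings and compute their leaders. So the sets $V_j$ are uniformly effectively open relative to $\emptyset'$.

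Consider the strings that occur as the $(j+1)$-st promising prefix of a member of $V_j$. They form a prefix-free set. Their cylinders lie inside $V_j$, because the lengths of successive promising prefixes differ by at least $b$. These cylinders cover $V_{j+1}$, and $V_{j+1}$ has relative measure $1-2^{-b}$ in each of them. Hence $V_j$ has measure at most $(1-2^{-b})^j$.

Since $X$ is 2-random, it lies outside some $V_j$. It has at least $j$ promising prefixes, so it extends the leader of one of them. This proves the first assertion.

By Lemma 6, each set $\{X:X{\upharpoonright}n\in R_n\}$ has measure at least $\delta$. So the set of $X$ lying in infinitely many of them has measure at least $\delta$. Finally, finitely many true axioms never give a $\Pi_1$-complete theory, by Gödel's theorem. The last assertion therefore follows from the first and the quoted characterization. ∎

## 7. Sentences of maximal strength

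For $k\ge0$, a *$k$-event* is a number $t$ that is the least counterexample to some $U(q)$ with $|q|\le k$. This is a decidable property, and provably there are at most $2^{k+1}$ such events. A model of $\mathsf{PA}$ that fails to satisfy $\mathrm{Tr}_k$ contains a nonstandard $k$-event. For $k<0$ the set $\mathrm{Tr}_k$ is empty.

**Proof of Theorem 4(a).** Put $\ell=n-i-\kappa$; we may assume $\ell>0$. Let $v<2^\ell$ be the number of halting $D$-programs of length less than $\ell$. Written with exactly $\ell$ bits, $v$ also determines $\ell$. So the true $\Pi_1$ sentence “at most $v$ programs of length less than $\ell$ halt” has complexity at most $\ell+O(1)$. For large $\kappa$ it belongs to $\mathrm{Tr}_{n-i}$.

Since $\mathsf{PA}$ verifies the $v$ halting computations, $\mathsf{PA}+\psi$ proves every true statement $C(x)\ge\ell$. Fewer than $2^\ell\le2^{n-1}$ strings violate this inequality. ∎

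**Proof of Theorem 4(b).** Let $g$ be a parameter, and assume $k=n-i-j-g\ge0$. For each $p$ with $|p|\le n$, search for strings $x\in\{0,1\}^n$ such that $\mathsf{PA}+U(p)\vdash C(x)\ge n-i$. Call $p$ *ready* at time $t$ if $2^{n-j}$ such strings have been found within $t$ steps. In that case let $F_p$ consist of the first $2^{n-j}$ strings found.

Run through $t=0,1,\dots$. At each $k$-event, take all ready $p$ that have not yet been served. Output a set of strings meeting each of their sets $F_p$, and declare these $p$ served.

Choose this set by the usual greedy rule. At every step some string lies in at least a $2^{-j}$ fraction of the sets not yet met. So $1+2^j\ln(1+a)$ strings suffice to meet $a$ sets.

There are at most $2^{k+1}$ events, and their numbers $a$ sum to at most $2^{n+1}$. By concavity, the total number of outputs is at most
$$2^{k+1}\bigl(1+2^j\ln(1+2^{n-k})\bigr)\le2^{k+j+1}(n-k+2)\le2^\ell,$$
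where
$$\ell=n-i-g+1+\lceil\log(i+j+g+2)\rceil.$$
This counting is available in $\mathsf{PA}$. The triple $(i,j,g)$ and the number $\ell$ determine $n$. So by Lemma 5, with $q$ coding the triple, every output provably has complexity at most
$$n-i-g+O(\log(i+j+g+2)).$$
This is less than $n-i$ when $g=\kappa\lceil\log(i+j+2)\rceil$ and $\kappa$ is a large enough constant.

Choose $p$ with $|p|\le n$ and $\mathsf{PA}\vdash\psi\leftrightarrow U(p)$. Suppose $M\models\mathsf{PA}+\psi$ does not satisfy $\mathrm{Tr}_k$. By hypothesis $p$ becomes ready at a standard time. So $F_p$ is the same in $M$ as in $\mathbb N$, and $M\models C(x)\ge n-i$ for every $x\in F_p$. But $M$ contains a nonstandard $k$-event, so in $M$ the string $p$ is served at that event or earlier. Hence $M\models C(x)<n-i$ for some $x\in F_p$, a contradiction. ∎

**Proof of Theorem 4(c).** Suppose first that $E$ contains every $x_n$ and that $|E\cap R_n|\le2^b$ for all $n$. Let $g$ be a parameter and $k=n-g\ge0$. At each $k$-event $t$, list the elements of $R_n^t$ enumerated into $E$ by time $t$, in order of enumeration, and output the first $2^b$ of them (or all, if there are fewer). There are at most $2^{n-g+b+1}$ outputs. By Lemma 5, for a large constant $g$ they provably have complexity less than $n-c$.

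Suppose a model $M$ of $\mathsf{PA}+(C(x_n)\ge n-c)$ contains a nonstandard $k$-event $t$. The string $x_n$ and all strings enumerated before it belong to the true set $E$. By (1), $x_n\in(R_n^t)^M\subseteq R_n$. So $x_n$ is among the first $2^b$ strings listed at $t$, and it is output. This contradiction shows that the axiom proves $\mathrm{Tr}_{n-g}$.

Conversely, suppose that each axiom $C(x_n)\ge n-c$ proves $\mathrm{Tr}_{n-j}$, for a constant $j$. We combine a count of compressible strings with the second incompleteness theorem, in the spirit of [11]. For a constant $h$, for $n\ge h$ and for $0\le v<2^{n-h}$, define
$$\sigma_{n,v}:\quad\text{“fewer than }(v+1)2^h\text{ strings of length }n\text{ have complexity below }n-c\text{,”}$$
$$\varphi_{n,v}=\sigma_{n,v}\wedge\mathrm{Con}(\mathsf{PA}+\sigma_{n,v}).$$
The $\Pi_1$ sentence $\varphi_{n,v}$ is determined by $h$ and by $v$ written with $n-h$ bits. So its complexity is at most $n-h+O(\log h)$. Fix $h$ so that this is at most $n-j$.

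Put $v(n,s)=\lfloor(2^n-|R_n^s|)/2^h\rfloor$. This is nondecreasing in $s$; call its limit $v(n)$. The sentence $\varphi_{n,v(n)}$ is true, and $\varphi_{n,v}$ is false for $v<v(n)$.

Let $E$ consist of all strings shorter than $h$, together with all $x$ of length $n\ge h$ such that
$$\mathsf{PA}+(C(x)\ge n-c)\vdash\varphi_{n,v(n,s)}\quad\text{for some }s.$$
Then $E$ is computably enumerable and contains every $x_n$. If $n\ge h$ and $x\in E\cap R_n$, then by soundness the axiom for $x$ proves $\varphi_{n,v(n)}$.

By the second incompleteness theorem, $\mathsf{PA}+\sigma_{n,v(n)}+\neg\varphi_{n,v(n)}$ has a model. In this model all elements of $E\cap R_n$ have complexity below $n-c$. So do the truly compressible strings of length $n$, of which there are at least $v(n)2^h$. Since $\sigma_{n,v(n)}$ holds there, $|E\cap R_n|<2^h$. ∎

For example, let $E$ be the set of strings all of whose lexicographic predecessors of the same length are compressible. Then $E\cap R_n=\{r_n\}$, and part (c) recovers the result of [1] that $C(r_n)\ge n-c$ proves $\mathrm{Tr}_{n-O(1)}$.
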